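# Steiner systems of girth log log n / log log log n

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix integers $q>r\ge2$. A *block* is a $q$-subset of $[n]$ and an *edge* is an $r$-subset. An *$(n,q,r)$-Steiner system* is a family of blocks covering every edge exactly once. The integer $n$ is *admissible* if $\binom{q-i}{r-i}$ divides $\binom{n-i}{r-i}$ for all $0\le i<r$.

The *girth* of a family of blocks is the least $k\ge2$ such that some $k$ of its blocks span at most $(q-r)k+r$ points. For triple systems, the source paper counts points instead of blocks, so its girth is ours plus 2.

**Previous results.**

- Approximate systems of any fixed girth were constructed for triples by Glock–Kühn–Lo–Osthus and Bohman–Warnke. Delcourt–Postle [1] and Glock–Joos–Kim–Kühn–Lichev extended this to all $q,r$.
- Kwan, Sah, Sawhney and Simkin [6], the source paper, constructed Steiner triple systems of any fixed girth. They ask how fast the girth can grow. They remark that their proof seems to give $(\log\log n)^c$ for some unspecified $c>0$, and that $\log\log n$ seems to be a hard barrier for their approach.
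- Delcourt and Postle [3] proved the fixed-girth theorem for all $q,r$. This is the strongest existence result I know. To my knowledge, no growth rate has been established for general $q,r$.
- Lefmann, Phelps and Rödl showed that every Steiner triple system has girth $O(\log n/\log\log n)$.

**Theorem 1.** For all $q>r\ge2$ there is a constant $C$ such that, for every $g\ge2$ and every admissible
$$n\ge \exp\big((Cg)^{(r-1)g}\big),$$
there is an $(n,q,r)$-Steiner system of girth greater than $g$. Uniformly in this range, as $n\to\infty$, the number of such systems is $n^{(q-r-o(1))\binom nr/\binom qr}$.

**Corollary 2.** For every sufficiently large admissible $n$, there is an $(n,q,r)$-Steiner system of girth greater than
$$\frac1{r-1}\cdot\frac{\log\log n}{\log\log\log n}.$$
In particular, there are Steiner triple systems of girth greater than $\log\log n/\log\log\log n$.

To deduce this, let $g$ be the integer part of the displayed quantity. For large $n$ we have $Cg\le\log\log n$, so $(Cg)^{(r-1)g}\le\log n$.

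Thus the girth reaches $(\log\log n)^{1-o(1)}$ for all design parameters, strengthening the existence theorems of both [6] and [3]. I do not prove that this rate is optimal.

**Method and credit.** The overall plan follows Delcourt and Postle [1,3]: use a reserve and an omni-absorber, replace absorber blocks by trades, and sparsify randomly. The use of trades to raise girth goes back to [6]. Three ingredients give the quantitative bound:

1. A submodularity argument, using Hrushovski's predimension, shows that the forbidden configurations in a sparse host form a locally tree-like system (§3).
2. A rounding process with compensated weights, in the spirit of Johansson and Kahn, tolerates conflict weight $o(\log D)$ at degree $D$ (§4).
3. The pigeonhole principle gives small, locally sparse trades for all $q,r$ (§5).

The only deep result quoted is the omni-absorber theorem, which does not involve girth.

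## 2. Parameters and tools

Put $a=q-r$, $b=\binom qr$ and $N=\binom{n-r}{a}$. Implied constants depend only on $q,r$. Let $C_0=C_0(q,r)$ be the constant specified in §6.4, and let $g$ be the largest integer with
$$(2C_0g)^{(r-1)g}\le\log n.$$
It suffices to treat this $g$ and large $n$, and then take $C\ge2C_0$ large enough. Set
$$\ell=4g,\qquad D=n^{1/\ell},\qquad p=\exp(-\sqrt{\log n}),\qquad \Lambda=(C_0g)^{(r-1)g}.$$
We have $g\to\infty$, $g\le\log\log n$ and $\Lambda\le2^{-g}\log n$. Hence $D=n^{o(1)}$, while $\exp(\Lambda)$, $1/p$ and $\log n$ are all $D^{o(1)}$.

Write $x\lesssim y$ for $x\le \exp((\log\log n)^{O(1)})\,y$. A product of $O(g)$ such suppressed factors is again such a factor, and each is $p^{-o(1)}$. "With very high probability" means with probability $1-n^{-\omega(1)}$. We freely take union bounds over polynomially many such events.

An *$r$-graph* $X$ is a set of edges, and $\Delta(X)$ is the largest number of its edges containing an $(r-1)$-set. It is *divisible* if, for $0\le i<r$, the number of its edges containing any $i$-set is a multiple of $\binom{q-i}{r-i}$. An $r$-graph that decomposes into blocks is divisible.

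Besides Chernoff's bound, we use the following results.

**Omni-absorber theorem** (Delcourt–Postle [2]). There is $c=c(q,r)$ with the following property. For every $r$-graph $X$ on $[n]$ with $\Delta(X)\le n/c$, there are an $r$-graph $A_0$ on $[n]$ disjoint from $X$ and a family $\mathcal Q$ of blocks, all of whose edges lie in $A_0\cup X$, such that:

- $\Delta(A_0)\le c\max\{\Delta(X),n^{1-1/r}\log n\}$;
- every edge lies in at most $c$ members of $\mathcal Q$;
- for every divisible $L\subseteq X$, some $\mathcal Q_L\subseteq\mathcal Q$ decomposes $A_0\cup L$.

**Inclusion matrix** (Gottlieb [4]). The inclusion matrix of $r$-subsets against $q$-subsets of a $(q+r)$-set is invertible over $\mathbb Q$.

**Freedman's inequality** (in continuous time, see [7]). Suppose a martingale starts at 0, has jumps of size at most $\beta$, and has predictable quadratic variation at most $v$. Then its absolute value ever reaches $z$ with probability at most $2\exp(-z^2/(2v+2\beta z))$.

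**Local lemma** (Erdős–Lovász; see [5] for the conditional bound). Consider independent variables and finitely many bad events, each determined by a specified nonempty set of at most $\ell$ variables. Suppose that, for each variable, the probabilities of the bad events involving it sum to at most $1/(8\ell)$. Then with positive probability no bad event occurs. Moreover, the measure $\mathbb P^*$ conditioned on this satisfies
$$\mathbb P^*(E)\le2^j\,\mathbb P(E)$$
for every event $E$ determined by $j$ variables. This is the asymmetric local lemma, with each bad event given twice its probability as its weight.

We also need a standard moment argument, similar to the one in [6, §3].

**Lemma 3.** In the setting of the local lemma, put $s=\lceil(\log n)^2\rceil$. Let $Z$ be a nonnegative linear combination of indicators of events, each determined by at most $\ell$ variables. Suppose that, in the product measure, the conditional expectation of $Z$ is at most $\beta$ whenever the values of at most $\ell s$ variables are prescribed. Then $\mathbb P^*(Z>2^{\ell+1}\beta)\le2^{-s}$.

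*Proof.* For $j\le s$, expand $Z^{j-1}$ and condition on the variables determining each term. This gives $\mathbb EZ^j\le\beta\,\mathbb EZ^{j-1}$. Expanding $Z^s$ now gives
$$\mathbb E^*Z^s\le2^{\ell s}\,\mathbb EZ^s\le(2^\ell\beta)^s.$$
Apply Markov's inequality. ∎

## 3. Sparse families

For a family $F$ of blocks, let $V(F)$ be their union and put
$$\delta(F)=|V(F)|-a|F|.$$
A single block has $\delta=r$, and $\delta(F\cup F')+\delta(F\cap F')\le\delta(F)+\delta(F')$. We use the following terms.

- A family is *$j$-sparse* if every nonempty subfamily of at most $j$ blocks has $\delta\ge r$. (This differs from the terminology of [6].)
- An *obstruction* is a minimal nonempty family with $\delta<r$ and at most $\ell$ blocks. Thus $\ell$-sparse means obstruction-free.
- A *circuit* is a family $F$ with $2\le|F|\le g$ and $\delta(F)=r$, whose proper subfamilies of size at least 2 all have $\delta>r$.
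- A *conflict* is a circuit of size at least 3. Its blocks are pairwise edge-disjoint.

An $\ell$-sparse family without circuits has girth greater than $g$.

On $m$ points, the number of circuits of size $k$ through a given block is at most
$$\frac{m^{a(k-1)}}{(a(k-1))!}\cdot\frac{(qk)^{q(k-1)}}{(k-1)!}\le\big(c_0k^{r-1}m^a\big)^{k-1} \tag{1}$$
for a constant $c_0\ge1$. To see this, choose the remaining points and then the remaining blocks.

If $e$ is an edge or is empty, put $\delta_e(J)=|V(J)\cup e|-a|J|$. Choosing points and then blocks in the same way gives, for every family $J$ and integer $d$,
$$\sum_{\substack{F\supseteq J,\ |F|\le\ell\\ e\subseteq V(F),\ \delta(F)\le d}}n^{-a|F\setminus J|}\lesssim n^{d-\delta_e(J)}. \tag{2}$$

If $F$ is a conflict, $e$ is an edge of $T\in F$, and $\emptyset\ne J\subseteq F-T$, then
$$\delta_e(J)\ge r+1. \tag{3}$$
For $|J|\ge2$ this follows from the definition of a circuit. For $|J|=1$ it follows from edge-disjointness.

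**Lemma 4.** Let $\mathcal H$ be $\ell$-sparse. Form a bipartite graph $\Gamma$ by joining each $T\in\mathcal H$ to the edges it contains and to the conflicts $F\subseteq\mathcal H$ containing it. Then $\Gamma$ has no cycle of length at most 8.

*Proof.* Call a subfamily *tight* if it has $\delta=r$. Suppose two tight subfamilies share a block and their union has at most $\ell$ blocks. By submodularity and sparsity, their union and intersection are tight.

Suppose $T_1,c_1,\dots,T_m,c_m$ is a shortest cycle, with $2\le m\le4$. Put $F_i=c_i$ if $c_i$ is a conflict, and $F_i=\{T_i,T_{i+1}\}$ otherwise. Each $F_i$ is tight.

First suppose every $c_i$ is an edge. Then $\{T_1,\dots,T_{m-1}\}$ is tight, and $T_m$ meets its point set in at least $|c_{m-1}\cup c_m|\ge r+1$ points. Adding $T_m$ gives $\delta<r$, a contradiction.

Otherwise we may assume that $c_m$ is a conflict. The family $U=F_1\cup\dots\cup F_{m-1}$ is tight. So is $U\cap F_m$, which contains $T_1$ and $T_m$. By minimality, $F_m\subseteq U$.

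If $m=2$ this is impossible, because $F_1$ is either a different conflict or has size 2. If $m\ge3$, take $T\in F_m\setminus\{T_1,T_m\}$. It is adjacent to $c_m$ and to some $c_i$ with $i<m$. It therefore gives either a chord or a cycle of length at most $m+2<2m$, a contradiction. ∎

## 4. Rounding

Let $G$ and $X$ be disjoint $r$-graphs. Call a block *main* if all its edges lie in $G$. Call it *reserve* if one of its edges lies in $G$ and all the others lie in $X$.

**Proposition 5.** Let $\mathcal A$ and $\mathcal R$ be disjoint families whose union is $\ell$-sparse, where $\mathcal R$ consists of main and reserve blocks. Call $F\cap\mathcal R$ a *constraint* whenever $F\subseteq\mathcal A\cup\mathcal R$ is a conflict meeting $\mathcal R$. Assume:

- **(R1)** Each edge of $G$ lies in $D\pm D^{2/3}$ main blocks and at least $p^bD$ reserve blocks of $\mathcal R$.
- **(R2)** Each edge lies in at most $3D$ blocks of $\mathcal R$.
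- **(R3)** Every constraint has size at least 2, and for each $T\in\mathcal R$ the sum of $D^{1-|F|}$ over constraints $F\ni T$ is at most $\Lambda$.

Then some family $\mathcal M\subseteq\mathcal R$ of edge-disjoint blocks covers $G$ and contains no constraint.

*Proof.* In this proof all blocks belong to $\mathcal R$. By Lemma 4, their incidence graph $\Gamma$ with the edges and constraints has no cycle of length at most 8.

**The process.** Each block is *live*, *chosen* or *dead*, and has a weight $x_T$. Initially all blocks are live with weight $1/D$. Chosen blocks have weight 1 and dead blocks have weight 0.

In continuous time, each live main block $S$ is chosen at rate $x_S$. At that moment, another live block dies if it shares an edge with $S$ or has become the only unchosen member of a constraint. So the chosen blocks are edge-disjoint and contain no constraint. Also, no live block is ever the only unchosen member of a constraint.

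For live $T$, let $K_T$ be the set of live main blocks whose choice would make $T$ cease to be live. It includes $T$ if $T$ is main. Put $h_T=\sum_{S\in K_T}x_S$. Between choices, live weights follow
$$\dot x_T=(h_T-\mathbf 1_{T\text{ main}})\,x_T. \tag{4}$$

We repeatedly use the following fact.

> $(*)$ If $S\in K_T-T$, then $S$ and $T$ have a common neighbour in $\Gamma$. It is either an edge, or a constraint whose unchosen members are exactly $S$ and $T$.

Let $c_T$ be the total weight of those $S\in K_T-T$ for which the second alternative holds. Put
$$P_T=\sum_{\text{constraints }F\ni T}\ \prod_{S\in F-T}x_S,$$
so that $c_T\le P_T$. For uncovered $e\in G$, for $f\in X$, and for live $T$, we track
$$d_e=\sum_{\text{main }S\supset e}x_S,\qquad u_e=\exp(-t)\sum_{\text{reserve }S\supset e}x_S,$$
$$y_f=\sum_{S\supset f}x_S,\qquad Z_T=P_T+\int_0^tc_T.$$
When $e$ is covered or $T$ ceases to be live, we freeze the corresponding quantities at their values just before that choice.

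Stop at time $\tau=2b\sqrt{\log n}$, or earlier if one of the inequalities
$$d_e<2,\qquad u_e<4,\qquad y_f<4,\qquad Z_T<\Lambda+1 \tag{5}$$
fails. Before stopping, every live $T$ has $h_T\le2b+c_T\le\log n$. By (4), it also has
$$x_T\le D^{-1}\exp(2b\tau+\Lambda+1)\le D^{-0.9}. \tag{6}$$
In particular, the stopped process is well defined.

**Drifts.** The drift of a quantity is its derivative between choices, plus the sum over possible choices of rate times jump.

A live block $T\supset e$ is killed without $e$ being covered at rate $h_T-d_e$. Hence the drifts of $d_e$ and $u_e$ are $(d_e-1)d_e$ and $(d_e-1)u_e$. The drift of $y_f$ is zero, by (4).

Now consider a nonzero term $m_F=\prod_{S\in F-T}x_S$ of $P_T$. Let $F^\circ$ be the set of live members of $F-T$. It is nonempty.

*Case 1: $|F^\circ|\ge2$.* The sets $K_S$, for $S\in F^\circ\cup\{T\}$, are pairwise disjoint. Indeed, $F$ has at least three unchosen members. So by $(*)$, a common element would give a path of length at most 4 between two members of $F$ that avoids the node $F$. This would create a cycle of length at most 6. Consequently $m_F$ has drift
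$$\sum_{S\in F^\circ}\Big((h_S-\mathbf 1_{S\text{ main}})m_F-h_Sm_F+\mathbf 1_{S\text{ main}}\,x_S\frac{m_F}{x_S}\Big)=0.$$

*Case 2: $F^\circ=\{S\}$.* The same argument gives $K_S\cap K_T\subseteq\{S,T\}$. Choosing $S$ would freeze $Z_T$. So the only jumps of $m_F=x_S$ that count are jumps to zero, and they occur at rate at least $h_S-x_S-x_T$. The drift of $m_F$ is therefore at most
$$-\mathbf 1_{S\text{ main}}\,x_S+2D^{-0.9}m_F.$$

The negative terms in Case 2 sum to $-c_T$. Thus $Z_T$ has drift at most $2D^{-0.9}(\Lambda+1)$.

**Concentration.** Choosing a block that does not contain a given edge kills at most one block on that edge. Otherwise $(*)$ would give a cycle of length at most 6.

Similarly, choosing $S'\notin K_T$ changes at most one term of $P_T$. Suppose it affected $S_1\in F_1-T$ and $S_2\in F_2-T$, where $F_1\ne F_2$ both contain $T$. Since $\Gamma$ has no 4-cycle, $S_1,F_1,T,F_2,S_2$ is a path. By $(*)$, its ends are also joined by a path of length at most 4 avoiding $T$. This gives a cycle of length at most 8.

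While $T$ is live, each term of $P_T$ has a live or dead factor. Hence, by (6), every jump of a tracked quantity has size at most $D^{-0.9}$.

For each tracked quantity, the sum of rate times absolute jump is at most $(\log n)^3$. For the edge quantities this follows from $h_S\le\log n$ and (5). For $Z_T$ the sum is at most
$$\sum_Fm_F\sum_{S\in F^\circ}(h_S+1)\le(\Lambda+1)g(\log n+1).$$

Subtract from a tracked quantity its initial value and its integrated drift. The result is a martingale with predictable quadratic variation at most $D^{-0.9}(\log n)^4$. By Freedman's inequality, it reaches absolute value $D^{-1/3}$ with probability at most $\exp(-D^{1/5})$. Fix an outcome in which none of these $O(n^q)$ martingales does so.

Up to and including the stopping time, Grönwall's inequality gives
$$|d_e-1|\le2D^{-1/3}\exp(2\tau)\le D^{-1/4}.$$
We then have
$$|u_e-u_e(0)|\le D^{-1/3}+4\tau D^{-1/4}=o(p^b),\qquad y_f\le3+o(1),\qquad Z_T\le\Lambda+o(1).$$
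So (5) never fails, and the process reaches time $\tau$. At that time, the reserve blocks on each uncovered edge of $G$ have total weight at least
$$\lambda:=\exp(\tau)\,p^b/2=p^{-b}/2.$$

**Completion.** Each uncovered edge of $G$ independently picks a live reserve block containing it, with probability proportional to weight. A block $S$ is picked with probability at most $x_S/\lambda$.

There is a bad event for each pair of live reserve blocks sharing an edge of $X$, namely that both are picked. There is also one for each constraint whose unchosen members are all live reserve blocks, namely that they are all picked. Each bad event specifies between 2 and $g$ picks.

The bad events involving a block $T$ have total probability at most
$$\mathbb P(T\text{ is picked})\cdot\frac{4b+P_T}{\lambda}.$$
Thus those involving any one variable have total probability at most $(4b+\Lambda+1)/\lambda\le1/(8\ell)$. By the local lemma, all bad events can be avoided. Take $\mathcal M$ to consist of the chosen and picked blocks. ∎

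## 5. A sparse trade

**Lemma 6.** On some set $W$ of $M\le\exp(g^{O(1)})$ points, there are disjoint nonempty families $\mathcal B^+$ and $\mathcal B^-$ that cover the same edges, each have girth greater than $g$, and have $(\ell+1)$-sparse union.

*Proof.* Put $H=2^{4g^r}$, $M=H^{2\ell}$ and $t=\lceil M^r/g^r\rceil$. Choose independent uniformly random blocks $T_{i,j}\subseteq W$ for $i\in[t]$ and $j\in[H]$.

Call an index $(i,j)$ *bad* if it belongs to a set of $k$ indices, $2\le k\le\ell+1$, whose blocks span at most $ak+r-1$ points. In particular, indices of repeated blocks are bad. A given index is bad with probability at most
$$\sum_{k=2}^{\ell+1}(tH)^{k-1}M^{a(k-1)-1}\left(\frac{(qk)^q}{\binom Mq}\right)^{k-1}\le\frac{\ell\,\big(O(H\ell^q)\big)^\ell}{M}=o(1).$$
The blocks whose indices are not bad form an $(\ell+1)$-sparse family.

For $f:[t]\to[H]$, start with the family $\{T_{i,f(i)}:i\in[t]\}$. Delete the blocks with bad index and the blocks lying in a circuit of this family. The resulting family $\mathcal B_f$ has girth greater than $g$. By (1), a given $T_{i,f(i)}$ lies in such a circuit with probability at most
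$$\sum_{k=2}^g\left(\frac{c_0g^{r-1}M^at}{\binom Mq}\right)^{k-1}=O(1/g).$$

Hence, for some outcome, at least half of all functions $f$ satisfy $|\mathcal B_f|\ge t/2$. Such a family determines at least $t/2$ values of $f$. The number of distinct families $\mathcal B_f$ is therefore at least
$$H^{t/2}/2>2^{\binom Mr}.$$
Two of them cover the same set of edges. Removing their common blocks gives $\mathcal B^+$ and $\mathcal B^-$. ∎

Fix $R_0\in\mathcal B^-$. Put $\mathcal B=(\mathcal B^+\cup\mathcal B^-)-R_0$, and let $B$ be the $r$-graph decomposed by $\mathcal B^--R_0$. No edge of $B$ lies inside $R_0$, and $\mathcal B^+$ decomposes $B\cup\binom{R_0}r$.

For nonempty $J\subseteq\mathcal B$ with $|J|\le\ell$, the inequalities $\delta(J)\ge r$ and $\delta(J\cup\{R_0\})\ge r$ give
$$|V(J)\setminus R_0|\ge a|J|+\max\{0,\ r-|V(J)\cap R_0|\}. \tag{7}$$
Note also that $M\lesssim1$.

## 6. Constructing the absorber and the host

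### 6.1. The reserve

There is an $r$-graph $X$ with $\Delta(X)\le2pn$ such that every edge $e$ satisfies $|\mathcal N_e|\ge4p^bN$. Here $\mathcal N_e$ is the set of blocks containing $e$ whose other edges all lie in $X$.

Indeed, include each edge independently with probability $p$. By Chernoff's bound, with very high probability the degree bound holds and every $j$-set with $r\le j<q$ has at least $p^{\binom j{r-1}}n/2$ one-point extensions whose new edges all lie in $X$. Extending $e$ one point at a time gives $|\mathcal N_e|=\Omega(p^{b-1}N)$, which suffices.

Fix $X$, take $A_0$ and $\mathcal Q$ from the omni-absorber theorem, and put $Y=A_0\cup X$. Then $\Delta(Y)=O(pn)$. For any point set $S$,
$$\#\{R\in\mathcal Q:S\subseteq R\}=\begin{cases}O(pn^{r-|S|})&\text{if }|S|<r,\\ O(1)&\text{if }|S|\ge r.\end{cases} \tag{8}$$

Call a block *clear* if it meets every member of $\mathcal Q$ in at most $r$ points. Each edge $e$ lies in only $O(n^{a-1})$ unclear blocks. Indeed, if $T\supset e$ and $|T\cap R|>r$, choose $v\in(T\cap R)\setminus e$. Given $T-v$, there are $O(1)$ possibilities for $v$, by (8).

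### 6.2. Random copies of the trade

Independently for each $R\in\mathcal Q$, let $\phi_R:W\to[n]$ be a uniformly random injection extending a fixed bijection $R_0\to R$. Put
$$\mathcal A_R=\phi_R(\mathcal B),\qquad \mathcal A=\bigcup_R\mathcal A_R,\qquad A_1=\bigcup_R\phi_R(B).$$
Also give every block an independent uniform label $\xi_T\in[0,1]$, and let
$$\mathcal R^*=\{T:\xi_T<2D/N\}.$$
Our independent variables are the $\phi_R$ and the $\xi_T$.

Write $I(T)=\#\{R:T\in\mathcal A_R\}$ and $I(J)=\prod_{T\in J}I(T)$. The effect of $\mathcal A$ on a block $T$ is measured by
$$\Phi(T)=\sum_{F\ni T}\ \sum_{\emptyset\ne J\subseteq F-T}I(J)\,n^{-a(|F|-1-|J|)},$$
where $F$ runs over all conflicts on $[n]$.

**Lemma 7.** If $|J|\le\ell$, then $\mathbb EI(J)\lesssim n^{-a|J|}$. Every block $T$ satisfies $\mathbb E\Phi(T)\lesssim1$, and every clear block satisfies $\mathbb E\Phi(T)\lesssim p$.

*Proof.* For nonempty $J$, put $\mu(J)=\sum_R\mathbb P(J\subseteq\mathcal A_R)$. Group the terms according to $S=V(J)\cap R$. Each term is at most $(M/n)^{|V(J)\setminus S|}$. By (7), it vanishes unless
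$$|V(J)\setminus S|\ge a|J|+\max\{0,r-|S|\}.$$
By (8), the terms with $|S|<r$ total $\lesssim pn^{-a|J|}$, and the others total $\lesssim n^{-a|J|}$. Independence gives
$$\mathbb EI(J)\le\sum_{\text{partitions }\{J_1,\dots,J_m\}\text{ of }J}\ \prod_i\mu(J_i). \tag{9}$$
This proves the first assertion. The second follows using (1).

Now let $T$ be clear. Consider the conflicts $F\ni T$ of size $k$ for which $V(F)$ contains an edge of $Y$ not inside $T$. Since $\Delta(Y)=O(pn)$, there are $\lesssim pn^{a(k-1)}$ of them. They contribute $\lesssim p$ to $\mathbb E\Phi(T)$.

Take any other conflict $F\ni T$, any nonempty $J\subseteq F-T$, and a term of $\mu(J)$ with $|S|\ge r$. All edges inside $S$ lie in $Y$, so $S\subseteq T$. Since $T$ is clear, $|S|=r$. Applying (3) with $e=S$ gives $|V(J)\setminus S|\ge a|J|+1$.

Thus $\mu(J)\lesssim pn^{-a|J|}$ for all such $J$. By (9) and (1), these conflicts also contribute $\lesssim p$. ∎

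### 6.3. Conditioning and concentration

Declare the following events bad.

- **(B1)** For $R\in\mathcal Q$: the graph $\phi_R(B)$ meets $Y$.
- **(B2)** For an edge $e$ and $R\ne R'$: $e\in\phi_R(B)\cap\phi_{R'}(B)$.
- **(B3)** For a conflict or obstruction $F$ and a nonconstant map $\omega:F\to\mathcal Q$: every $T\in F$ lies in $\mathcal A_{\omega(T)}$.

Fix $R$. We show that the bad events involving $\phi_R$ have total probability $\lesssim p$.

For (B1), each edge of $B$ has a point outside $R_0$. Expose its image last and use $\Delta(Y)=O(pn)$.

For (B2), note that $e\in\phi_{R'}(B)$ requires $|e\cap R'|<r$. Therefore (8) gives
$$\sum_{R'}\mathbb P\big(e\in\phi_{R'}(B)\big)\lesssim p. \tag{10}$$
Multiply by $\mathbb P(e\in\phi_R(B))$ and sum over $e$, using $|B|\lesssim1$.

For (B3), group the events according to $J=\omega^{-1}(R)$. Their total probability is at most
$$\sum_{1\le|J|\le\ell}\mathbb P(J\subseteq\mathcal A_R)\sum_{F\supsetneq J}\mathbb EI(F\setminus J),$$
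where $F$ runs over conflicts and obstructions. The probabilities $\mathbb P(J\subseteq\mathcal A_R)$ here sum to $\lesssim1$.

If $F$ is an obstruction or $|J|\ge2$, then $\delta(F)<\delta(J)$. By Lemma 7 and (2), these terms total $\lesssim1/n$.

In the remaining terms, $J=\{T\}$ and $F$ is a conflict, so the inner sum is at most $\mathbb E\Phi(T)$. The expected number of unclear blocks in $\mathcal A_R$ is $\lesssim1/n$. Indeed, by (7), any $r+1$ points of a block of $\mathcal B$ include a point outside $R_0$. If its image is exposed last, only $O(1)$ values put these $r+1$ images inside a member of $\mathcal Q$. Lemma 7 now bounds the remaining terms by $\lesssim p$.

The local lemma therefore applies. Let $\mathbb P^*$ be the measure conditioned on no bad event occurring. Under $\mathbb P^*$:

- the graphs $\phi_R(B)$ are disjoint from each other and from $Y$;
- $\mathcal A$ is $\ell$-sparse, because each $\mathcal A_R$ is and (B3) is avoided;
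- the labels $\xi_T$ are still independent and uniform, and independent of the embeddings.

Call a block $T$ *good* if $\Phi(T)<1$.

**Lemma 8.** With very high probability under $\mathbb P^*$:

1. $\Delta(A_1)\lesssim pn$.
2. For every edge $e$, all but $o(N)$ blocks containing $e$ are good, and at least $3p^bN$ members of $\mathcal N_e$ are good.
3. For every edge $e$, there are $\lesssim1$ obstructions $F\subseteq\mathcal A\cup\mathcal R^*$ with $e\subseteq V(F)$.

*Proof.* We apply Lemma 3 three times. Prescribe the values of at most $\ell s$ variables, and write $\mathbb E'$ for the resulting conditional expectation in the product measure.

Let $\mathcal U$ consist of the blocks of the prescribed $\mathcal A_R$ and the blocks with prescribed labels. Then $|\mathcal U|\lesssim1$, so $\mathcal U$ has $\lesssim1$ subfamilies of size at most $\ell$. The prescribed embeddings contribute at most $\ell s\,\mathbf 1_{T\in\mathcal U}$ to $I(T)$. Expanding the product $I(J)$ and using Lemma 7 gives
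$$\mathbb E'I(J)\lesssim n^{-a|J\setminus\mathcal U|}\qquad(|J|\le\ell). \tag{11}$$
If $J\cap\mathcal U=\emptyset$, then also $\mathbb E'I(J)\le\mathbb EI(J)$.

*Part 1.* For an $(r-1)$-set $S$, take $Z=\sum_R\sum_{e\supset S}\mathbf 1_{e\in\phi_R(B)}$. The prescribed embeddings contribute $\lesssim1$, so (10) gives $\mathbb E'Z\lesssim pn$. Apply Lemma 3.

*Part 2.* Let $\mathcal T$ be either the set of clear blocks containing $e$ or the set of clear members of $\mathcal N_e$. Both sets are deterministic and have size at least $(4-o(1))p^bN$. Take $Z=\sum_{T\in\mathcal T}\Phi(T)$.

By Lemma 7, the terms with $J\cap\mathcal U=\emptyset$ contribute $\lesssim p|\mathcal T|$ to $\mathbb E'Z$. By (11), a term with $J_0=J\cap\mathcal U\ne\emptyset$ contributes $\lesssim n^a\,n^{-a|F\setminus J_0|}$. By (2) and (3), all terms of this second kind total $\lesssim n^{a-1}\le p|\mathcal T|$.

Lemma 3 gives $Z\lesssim p|\mathcal T|$ with very high probability. Hence only $o(|\mathcal T|)$ members of $\mathcal T$ fail to be good.

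*Part 3.* Take
$$Z=\sum_F\prod_{T\in F}\big(I(T)+\mathbf 1_{T\in\mathcal R^*}\big),$$
summed over obstructions $F$ with $e\subseteq V(F)$. By (11), the term for $F$ has conditional expectation $\lesssim(Dn^{-a})^{|F\setminus\mathcal U|}$.

The terms with $F\subseteq\mathcal U$ total $\lesssim1$. For every other term, minimality of $F$ gives $\delta_e(F\cap\mathcal U)\ge r>\delta(F)$, including when $F\cap\mathcal U$ is empty. By (2), these terms total $\lesssim D^\ell/n=1$. Apply Lemma 3. ∎

### 6.4. Verifying the hypotheses of Proposition 5

Condition on embeddings that avoid all bad events and satisfy parts 1 and 2 of Lemma 8. Put
$$G=\binom{[n]}r\setminus(Y\cup A_1).$$
No block of $\mathcal A$ contains an edge of $G$. Call a block *usable* if it is good and main. Since $\Delta(Y\cup A_1)=o(n)$, every $e\in G$ lies in $(1-\varepsilon_e)N$ usable blocks, where $\varepsilon_e=o(1)$ uniformly.

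**A fractional decomposition.** We use the regularity boost of Glock, Kühn, Lo and Osthus. For $e\in G$, let $\mathcal K_e$ be the set of $(q+r)$-sets $U\supset e$ all of whose blocks are usable. We claim that
$$|\mathcal K_e|=(1-o(1))\binom{n-r}q.$$

All but $o(n^q)$ of the sets $U\supset e$ span only edges of $G$. Suppose such a set contains an unusable block $T$. Put $i=|T\cap e|$ and choose an edge $e'$ with $T\cap e\subseteq e'\subseteq T$. There are $O(n^{r-i})$ choices for $e'\in G$, then $o(n^a)$ choices for $T$, and then $O(n^i)$ choices for $U$. The product is $o(n^q)$, proving the claim.

By Gottlieb's theorem, for each $U\in\mathcal K_e$ there is a function $\psi_{e,U}=O(1)$, supported on the blocks inside $U$, such that $\sum_{T\supset e'}\psi_{e,U}(T)=\mathbf 1_{e'=e}$ for every edge $e'$. For usable $T$, put
$$w_T=\frac1N+\sum_{e\in G}\frac{\varepsilon_e}{|\mathcal K_e|}\sum_{U\in\mathcal K_e}\psi_{e,U}(T).$$
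These weights sum to exactly 1 on each edge of $G$. The correction to $1/N$ has $O(n^r)$ nonzero terms, each of size $o(n^{-q})$. Hence $0\le w_T\le2/N$.

**Sampling.** Put $w_T=1/N$ for good reserve blocks and $w_T=0$ for all remaining blocks. Let
$$\mathcal R_0=\{T:\xi_T<Dw_T\}\subseteq\mathcal R^*.$$
By Chernoff's bound, with very high probability every edge of $G$ lies in $D\pm D^{0.6}$ main blocks and at least $2p^bD$ reserve blocks of $\mathcal R_0$. Likewise, every edge lies in at most $3D$ blocks of $\mathcal R_0$.

Obtain $\mathcal R$ by deleting from $\mathcal R_0$ every block that lies in an obstruction of $\mathcal A\cup\mathcal R_0$. Since $\mathcal A$ contains no obstruction, $\mathcal A\cup\mathcal R$ is $\ell$-sparse. When part 3 of Lemma 8 holds, each edge loses only $D^{o(1)}$ blocks. This gives (R1) and (R2).

**Constraints.** If $\{T\}$ were a constraint, then $\Phi(T)\ge1$. All blocks of $\mathcal R$ are good, so every constraint has size at least 2.

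Fix a good block $T\notin\mathcal A$ and $1\le j<g$. Consider the sets $F\setminus(\mathcal A\cup\{T\})$ of size $j$, where $F\ni T$ is a conflict on $[n]$. Count those with $F\cap\mathcal A=\emptyset$ using (1), and the others using $\Phi(T)$. Their number is at most
$$\big((c_0g^{r-1})^g+\Phi(T)\big)n^{aj}.$$

For large $n$ we have $2/N\le c_1n^{-a}$, where $c_1=3\cdot a!$. So the expected number of these sets contained in $\mathcal R^*$ is at most $\Lambda_0D^j$, where
$$\Lambda_0=2(c_0c_1g^{r-1})^g.$$
As in the Erdős–Tetali lemma, the probability that $\mathcal R^*$ contains $m=\lceil6\Lambda_0D^j\rceil$ pairwise disjoint such sets is at most
$$(\Lambda_0D^j)^m/m!\le2^{-D}.$$

By Lemma 4, the constraints through $T$ are pairwise disjoint apart from $T$. Thus, with very high probability, each $T\in\mathcal R$ lies in at most $6\Lambda_0D^j$ constraints of size $j+1$, for every $j$.

Take $C_0=12c_0c_1$. Then $6g\Lambda_0\le\Lambda$, which gives (R3).

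## 7. Proof of Theorem 1

With $\mathbb P^*$-probability $1-o(1)$, Proposition 5 applies and gives a family $\mathcal M\subseteq\mathcal R$ covering $G$. Let $L$ be the set of edges of $X$ that it leaves uncovered.

The complement of $L$ is the disjoint union of $A_0$, $A_1$ and the edges covered by $\mathcal M$. Each of these decomposes into blocks; for $A_0$, use $\mathcal Q_\emptyset$. Since $n$ is admissible, $L$ is divisible. Hence some $\mathcal Q_L\subseteq\mathcal Q$ decomposes $A_0\cup L$. It follows that
$$\mathcal S=\mathcal M\ \cup\bigcup_{R\in\mathcal Q_L}\phi_R(\mathcal B^+)\ \cup\bigcup_{R\in\mathcal Q\setminus\mathcal Q_L}\phi_R(\mathcal B^--R_0)$$
is an $(n,q,r)$-Steiner system.

**Girth.** The system $\mathcal S$ lies in $\mathcal A\cup\mathcal R$, so it is $\ell$-sparse. Its blocks are edge-disjoint, so it has no circuit of size 2. Suppose it contains a conflict $F$.

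If $F$ meets $\mathcal M$, then $F\cap\mathcal R$ is a constraint contained in $\mathcal M$, which is impossible. Otherwise, map each block of $F$ to the $R$ whose trade supplied it. This map is constant, because (B3) is avoided. So $F$ lies in one copy of $\mathcal B^+$ or one copy of $\mathcal B^-$, contradicting Lemma 6.

Therefore $\mathcal S$ has girth greater than $g$.

**Counting.** Let $m=\binom nr/b$, and let $\Sigma$ be the number of $(n,q,r)$-Steiner systems of girth greater than $g$. We have $\mathcal M\subseteq\mathcal R^*$ and $|\mathcal M|\ge|G|/b$. So for some deterministic $m'=(1-o(1))m$, with probability $1-o(1)$ the binomial random family $\mathcal R^*$ contains at least $m'$ blocks of one of these systems. A union bound gives
$$1-o(1)\le\Sigma\cdot2^m(2D/N)^{m'}.$$
Since $D=n^{o(1)}$, we obtain $\Sigma\ge n^{(a-o(1))m}$. Conversely, $\Sigma\le\binom{\binom nq}{m}\le(O(n^a))^m$. This completes the proof. ∎

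## References

References are given from memory.

1. M. Delcourt and L. Postle, *Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings*, arXiv:2204.08981.
2. M. Delcourt and L. Postle, *Refined absorption: a new proof of the existence conjecture*, arXiv:2402.17855.
3. M. Delcourt and L. Postle, *Proof of the high girth existence conjecture via refined absorption*, arXiv:2402.17856.
4. D. H. Gottlieb, *A certain class of incidence matrices*, Proc. Amer. Math. Soc. 17 (1966).
5. B. Haeupler, B. Saha and A. Srinivasan, *New constructive aspects of the Lovász local lemma*, J. ACM 58 (2011).
6. M. Kwan, A. Sah, M. Sawhney and M. Simkin, *High-girth Steiner triple systems*, Ann. of Math. 200 (2024).
7. S. van de Geer, *Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes*, Ann. Statist. 23 (1995).
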